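\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ordo}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\wh}{\mathrm{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KInt}{K_{\mathrm{Int}}}
\newcommand{\KGUE}{K_{\mathrm{GUE}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
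\DeclareMathOperator{\diag}{diag}

\title{A short proof of the marked GUE-corners limit\\ in doubly periodic Aztec diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berggren and Bradinoff proved that the particles near a turning point of the $2\times\ell$ periodic Aztec diamond converge to the GUE-corners process with independent Bernoulli marks. We give a short proof of this theorem, including the convergence of the correlation kernel. We solve the Kasteleyn equations directly, in polynomials. This expresses the kernel through the number of descents in a sequence of independent coin tosses, and the limit becomes a local central limit theorem. No Wiener--Hopf factorization, Riemann surface or steepest descent contour is needed. The proof removes two assumptions on the weights and corrects the closed formula for the variance.
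\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

The disordered region of a large random tiling touches the boundary of the domain at isolated \emph{turning points}. Johansson and Nordenstam \cite{JN06}, for the uniform Aztec diamond, and Okounkov and Reshetikhin \cite{OR06}, for plane partitions, found that the tiling near such a point is described by the eigenvalues of the corners of a GUE matrix. Robert and Ruelle \cite{RR25} obtained the same limit for the two-periodic Aztec diamond by computing the joint law of the particles, in the spirit of \cite{FF11}.

Berggren and Bradinoff \cite{BB26} treated weights of vertical period $2$ and any horizontal period $\ell$, with a slightly different particle system. They discovered that the parities of the particle positions survive in the limit as independent marks. Their proof starts from a double contour integral for the inverse Kasteleyn matrix, which rests on the matrix Wiener--Hopf factorization of \cite{Ber21} and the theory of \cite{BD19,DK21}. It continues with a steepest descent analysis on a Riemann surface of genus $\ell-1$.

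Here we prove their results from the definition of the model. We quote only the formulas of Kasteleyn and Kenyon and the known correlation kernel of the GUE-corners process.

\subsection{The Aztec diamond and its particles}

Let $(\alpha_m)_{m\in\ZZ}$ and $(\beta_m)_{m\in\ZZ}$ be positive $\ell$-periodic sequences, and put $L=\ell N$ and $n=2L$. The Aztec diamond graph of size $n$ has the black and white vertices
\[
\begin{aligned}
\bl(i,u)&=(2i,2u+1), && 0\le i\le n,\quad 0\le u\le n-1,\\
\wh(m,u)&=(2m-1,2u), && 1\le m\le n,\quad 0\le u\le n.
\end{aligned}
\]
We call $i$ and $m$ the \emph{column} and $u$ the \emph{height}. The vertex $\wh(m,u)$ is joined to those of the following vertices that exist.
\[
\begin{array}{l|cccc}
\text{neighbor} & \bl(m-1,u) & \bl(m-1,u-1) & \bl(m,u) & \bl(m,u-1)\\ \hline
\text{type of edge} & \text{south} & \text{west} & \text{east} & \text{north}\\
\text{weight, $u$ even} & \alpha_m^{-1} & 1 & \beta_m^{-1} & 1\\
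\text{weight, $u$ odd} & \alpha_m & 1 & \beta_m & 1
\end{array}
\]
A perfect matching is drawn with probability proportional to the product of its edge weights. A black vertex carries a \emph{particle} if it is matched to the right, that is, by a south or west edge.

Black column $n-t$ is called \emph{level} $t$. There are $n(n-t+1)$ black vertices in this column or to its left, and $(n+1)(n-t)$ white vertices to its left. The difference is $t$, so level $t$ has exactly $t$ particles. We denote their heights by $u_1^t<\dots<u_t^t$.

\subsection{The GUE-corners process and its marking}

Take an infinite Hermitian matrix with independent standard real Gaussian entries on the diagonal and standard complex Gaussian entries above it. Let $\xi_1^t\le\dots\le\xi_t^t$ be the eigenvalues of its top left $t\times t$ corner. The points $(t,\xi_s^t)$ form the \emph{GUE-corners process} on $\Lambda=\ZZ_{>0}\times\RR$. By \cite{JN06,OR06} it is determinantal, and in the present normalization its kernel is
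\begin{equation}\label{eq:KGUE}
\KGUE(t_1,\mu_1;t_2,\mu_2)=\frac1{(2\pi\ii)^2}\oint_{|z_1|=\frac12}\int_{\re z_2=\pm1}
\e^{\frac12(z_2^2-z_1^2)+\mu_1z_1-\mu_2z_2}\,\frac{z_2^{t_2}}{z_1^{t_1}}\,\frac{\dd z_2\dd z_1}{z_2-z_1}.
\end{equation}
The circle is oriented counterclockwise and the line upwards. The sign is $+$ if $\mu_1\le\mu_2$ and $-$ otherwise.

Given $\theta:\ZZ_{>0}\to[0,1]$, put $\nu(t,1)=\theta(t)$ and $\nu(t,0)=1-\theta(t)$. Give each point on level $t$, independently, the mark $j\in\{0,1\}$ with probability $\nu(t,j)$. The result is the \emph{marked GUE-corners process} on $\Lambda_{\{0,1\}}=\Lambda\times\{0,1\}$. Independent marking multiplies each correlation function by the product of the probabilities of the marks. Hence the marked process is determinantal with kernel $\nu(t_2,j_2)\KGUE(t_1,\mu_1;t_2,\mu_2)$; compare \cite{CG23}.

\subsection{Main results}

All constants are expressed through the $2\ell$-periodic probabilities
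\begin{equation}\label{eq:p}
p_{2m-1}=\frac{\alpha_m}{\alpha_m+\beta_m},\qquad
p_{2m}=\frac{\alpha_{m+1}}{\alpha_{m+1}+\beta_m},\qquad q_r=1-p_r.
\end{equation}
We set
\begin{equation}\label{eq:constants}
\theta(t)=p_{2(\ell-t)},\qquad
\tau=\sum_{r=1}^{2\ell}p_{r-1}q_r,\qquad
\sigma^2=\sum_{r=1}^{2\ell}p_rq_r\Big((q_{r+1}-p_{r-1})^2+p_{r+1}q_{r+1}\Big),
\end{equation}
with $\sigma>0$. For $\bl=\bl(i,2y+j)$ with $j\in\{0,1\}$, define the gauge factors
\[
\tilde g(\bl)=\alpha_{i+1}^{-j}\,\kappa_1\cdots\kappa_i,\qquad
g(\bl)=(\sigma\sqrt N)^i\,\tilde g(\bl),\qquad\text{where}\quad
\kappa_m=\Big(1+\frac{\beta_m}{\alpha_m}\Big)\Big(1+\frac{\alpha_{m+1}}{\beta_m}\Big).
\]
The particles form a determinantal process, with the kernel $\KInt$ defined in \eqref{eq:KInt} below. To $\omega_a=(t_a,\mu_a,j_a)\in\Lambda_{\{0,1\}}$, $a=1,2$, we associate, for large $N$, the vertices
\begin{equation}\label{eq:scaling}
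\bl_a=\bl(n-t_a,2y_a+j_a),\qquad y_a=\lfloor N\tau+\sqrt N\mu_a\rfloor,
\end{equation}
and we put
\[
K_N(\omega_1,\omega_2)=\sqrt N\,\frac{g(\bl_1)}{g(\bl_2)}\,\KInt(\bl_1,\bl_2).
\]

\begin{theorem}\label{thm:kernel}
On each compact subset of $\Lambda_{\{0,1\}}^2$, the kernels $K_N$ are bounded uniformly in $N$. If $\mu_1\ne\mu_2$ or $t_1\le t_2$, then
\[
\lim_{N\to\infty}K_N(\omega_1,\omega_2)=\nu(t_2,j_2)\,\sigma^{-1}\KGUE(t_1,\sigma^{-1}\mu_1;t_2,\sigma^{-1}\mu_2).
\]
\end{theorem}

\begin{theorem}\label{thm:process}
As $N\to\infty$, the point process
\[
\Xi_N=\Big\{\Big(t,\ \frac{u_s^t-2N\tau}{2\sigma\sqrt N},\ u_s^t\bmod 2\Big):1\le s\le t\le n\Big\}
\]
converges weakly to the marked GUE-corners process $\Xi$ with $\theta$ as in \eqref{eq:constants}. That is, for every continuous $\varphi:\Lambda_{\{0,1\}}\to[0,1]$ of compact support,
\[
\lim_{N\to\infty}\EE\prod_{\omega\in\Xi_N}(1-\varphi(\omega))=\EE\prod_{\omega\in\Xi}(1-\varphi(\omega)).
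\]
\end{theorem}

In particular, the particles of parity $j$ converge to the thinned GUE-corners process in which a point on level $t$ is retained with probability $\nu(t,j)$.

These are Theorems 1.1 and 1.2 of \cite{BB26}. There it is also assumed that $\alpha_1\cdots\alpha_\ell=\beta_1\cdots\beta_\ell$ and that the spectral curve has maximal genus. We need neither assumption.

\begin{remark}\label{rem:sigma}
Our $\theta$ and $\tau$ are those of \cite{BB26}, so the turning point lies in column $2\ell N$ at height $2\tau N$. Our $\sigma^2$ is the constant used in the proofs of \cite{BB26}, namely the second derivative of the action function. The closed formula given for it in \cite[Proposition 5.1]{BB26} omits a covariance term and must be replaced by \eqref{eq:constants}. See Section~\ref{sec:parameters}.
\end{remark}

\subsection{The method and its scope}

In generating functions, the Kasteleyn equations are a recursion from one column to the next, to be solved in polynomials of degree less than $n/2$. A step in either direction costs at most one factor $z-1$. We therefore put the highest allowed power of $z-1$ in a column near the \emph{middle} of the diamond and run the recursion outwards. Near the right boundary the power is used up, and what remains is a product of $2\times2$ matrices with nonnegative coefficients. This product is the generating function for the number of descents in about $n$ independent coin tosses. The central limit theorem for the descents produces $\KGUE$, and the last toss produces the mark.

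Several ingredients come from earlier work. The transfer matrices, the fact that they have rank one at $z=1$, and the gauge $g$ appear in \cite{Ber21,BB26}. The start from the middle is an elementary counterpart of a factor in the integral formulas of \cite{DK21,Ber21}, written $(z-1)^{\ell N}w^{x-N}$ in \cite{BB26}. Generating functions were applied to the Kasteleyn equations of the Aztec diamond in \cite{CY14}. Our formula for the kernel has the Eynard--Mehta shape, a finite sum minus a transition term \cite{EM98,JN06}. The asymptotic step is the classical Fourier proof of a local limit theorem, as in \cite{Nag57}.

The exact formula (Proposition~\ref{prop:formula}) does not use horizontal periodicity. It does use the vertical period $2$, which makes the degree bound match the distance from the middle to the boundary. We do not address the conjecture of \cite{BB26} on larger vertical periods.

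\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} derives the formula for the kernel. Section~\ref{sec:process} deduces Theorem~\ref{thm:process} from Theorem~\ref{thm:kernel}, which is proved in Section~\ref{sec:asymptotics}. Section~\ref{sec:parameters} compares our constants with those of \cite{BB26} and is not needed for the proofs.

\section{Preliminaries and an exact formula}\label{sec:prelim}

Entries of vectors and $2\times2$ matrices are indexed by $0$ and $1$. We write $\mathbf e_0,\mathbf e_1$ for the unit row vectors, $\one$ for the column vector $(1,1)^{\mathsf T}$, and $\chi$ for indicators. The norm of a row vector is the sum of the absolute values of its entries.

\subsection{The correlation kernel}

Let $K(\wh,\bl)$ be the weight of the edge $\wh\bl$, with a minus sign for north edges, and $0$ if there is no such edge. Every bounded face has exactly one north edge. By Kasteleyn's theorem \cite{Kas61}, $|\det K|$ is the total weight of all perfect matchings, so $K$ is invertible. By Kenyon's formula \cite{Ken97}, distinct edges $\wh_1\bl_1,\dots,\wh_k\bl_k$ all belong to the matching with probability $\det[K(\wh_a,\bl_a)K^{-1}(\bl_c,\wh_a)]_{a,c=1}^k$.

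Sum this over the two right neighbors $\wh_a$ of each $\bl_a$. By linearity in the rows, distinct vertices $\bl_1,\dots,\bl_k$ all carry particles with probability $\det[\KInt(\bl_a,\bl_c)]_{a,c=1}^k$, where
\begin{equation}\label{eq:KInt}
\KInt(\bl_1,\bl_2)=\sum_{\wh\text{ right of }\bl_1}K^{-1}(\bl_2,\wh)K(\wh,\bl_1).
\end{equation}
This is the kernel of \cite{BB26}, with the arguments ordered as in the asymptotic analysis in Section 4 of that paper. (Its Theorem 2.4 displays the transpose.)

\subsection{The Kasteleyn equations as a recursion}

Define
\[
R_r(z)=\begin{pmatrix}q_r&p_r\\ q_rz&p_r\end{pmatrix},\qquad
P_m=R_{2m-1}R_{2m},\qquad T_m=\frac{P_m}{z-1},\qquad P_{m,i}=P_{m+1}\cdots P_i,
\]
with $P_{i,i}=I$. Multiplying out,
\begin{equation}\label{eq:P}
P_m(z)=\begin{pmatrix}q_{2m}(q_{2m-1}+p_{2m-1}z)&p_{2m}\\ q_{2m}z&p_{2m}(p_{2m-1}+q_{2m-1}z)\end{pmatrix}.
\end{equation}
Let $v_m=(q_{2m},p_{2m})$, so that $v_{n-t}=(\nu(t,0),\nu(t,1))$. We will use three properties.
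\begin{itemize}
\item[(P1)] $P_m(1)=\one v_m$. Hence $P_{m,i}(1)=\one v_i$ and $P_{m,i}(1)\one=\one$ for $m<i$.
\item[(P2)] Both $(z-1)T_m$ and $(z-1)T_m^{-1}$ are matrix polynomials of degree one.
\item[(P3)] $(-1,1)T_m=q_{2m-1}v_m$. Hence $v_mT_m^{-1}$ is a constant vector.
\end{itemize}
Properties (P1) and (P3) are read off from \eqref{eq:P}. For (P2), note that $\det R_r=p_rq_r(1-z)$. Thus $\det T_m$ is a nonzero constant, and $T_m^{-1}$ is a constant multiple of the adjugate of $T_m$.

\begin{lemma}\label{lem:recursion}
Let $\bl_a=\bl(i_a,2y_a+j_a)$ for $a=1,2$, with $i_1<n$, and put $\Delta=z^{y_1}\mathbf e_{j_1}$. The recursion
\begin{equation}\label{eq:recursion}
F_m=(F_{m-1}-\chi_{m=i_1+1}\Delta)\,T_m,\qquad 1\le m\le n,
\end{equation}
has exactly one solution $F_0,\dots,F_n$ in row vectors of polynomials of degree less than $L$. The coefficient of $z^{y_2}$ in entry $j_2$ of $F_{i_2}$ is $\tilde g(\bl_1)\KInt(\bl_1,\bl_2)/\tilde g(\bl_2)$.
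\end{lemma}

\begin{proof}
Encode a function $f$ on the black vertices by the row vectors
\[
f_i(z)=\sum_{y=0}^{L-1}\big(f(\bl(i,2y)),\,f(\bl(i,2y+1))\big)z^y,\qquad 0\le i\le n.
\]
Encode functions on the white vertices likewise, summing over all heights and giving missing vertices the value zero. By the table of weights,
\[
(Kf)_m=f_{m-1}A_m-f_mB_m,\qquad
A_m=\begin{pmatrix}\alpha_m^{-1}&1\\ z&\alpha_m\end{pmatrix},\quad
B_m=\begin{pmatrix}-\beta_m^{-1}&1\\ z&-\beta_m\end{pmatrix}.
\]
By \eqref{eq:KInt}, $f=\KInt(\bl_1,\cdot)$ is the unique function such that $Kf$ equals $K(\cdot,\bl_1)$ in white column $i_1+1$ and vanishes elsewhere. This condition reads $(Kf)_m=\chi_{m=i_1+1}\Delta A_m$, or equivalently
\[
f_m=(f_{m-1}-\chi_{m=i_1+1}\Delta)A_mB_m^{-1},\qquad
A_mB_m^{-1}=\frac1{z-1}\begin{pmatrix}z+\beta_m/\alpha_m&\alpha_m^{-1}+\beta_m^{-1}\\ (\alpha_m+\beta_m)z&z+\alpha_m/\beta_m\end{pmatrix}.
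\]
Put $D_i=\diag(1,\alpha_{i+1})$. Since $\kappa_m^{-1}=p_{2m-1}q_{2m}$, comparison with \eqref{eq:p} and \eqref{eq:P} gives
\begin{equation}\label{eq:conjugation}
\kappa_m^{-1}D_{m-1}^{-1}A_mB_m^{-1}D_m=T_m.
\end{equation}
The substitution $F_i=\tilde g(\bl_1)(\kappa_1\cdots\kappa_i)^{-1}f_iD_i$ now yields both claims.
\end{proof}

\subsection{Solving the recursion from the middle}

For $1\le k\le L$ and $0\le t\le L$, define the row vector of polynomials
\[
W_{k,t}(z)=v_{L-k+1}\,P_{L-k+1,\,n-t}(z).
\]

\begin{proposition}\label{prop:formula}
In Lemma~\ref{lem:recursion}, let $i_a=n-t_a$ with $1\le t_1,t_2\le L$. There are unique numbers $c_1,\dots,c_{t_1}$ such that, as $z\to1$,
\begin{equation}\label{eq:c}
\sum_{k=1}^{t_1}c_k(z-1)^{t_1-k}\,W_{k,0}\one=\Delta P_{i_1,n}\one+\Ordo\big((z-1)^{t_1}\big).
\end{equation}
With these numbers,
\begin{equation}\label{eq:formula}
F_{i_2}=\sum_{k=1}^{t_1}c_k(z-1)^{t_2-k}\,W_{k,t_2}-\chi_{t_1>t_2}\,(z-1)^{t_2-t_1}\Delta P_{i_1,i_2}.
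\end{equation}
\end{proposition}

\begin{proof}
By (P1), $W_{k,0}(1)\one=1$. So \eqref{eq:c} is a triangular linear system with unit diagonal, and it has a unique solution.

For $1\le k\le t_1$ put $M=L-k+1$. Define rational row vectors $\Psi^k_0,\dots,\Psi^k_n$ by
\[
\Psi^k_M=(z-1)^{L-1}v_M,\qquad \Psi^k_m=\Psi^k_{m-1}T_m\quad(1\le m\le n).
\]
Then $\Psi^k_{n-t}=(z-1)^{t-k}W_{k,t}$ for $0\le t\le L$. By (P2), each step away from column $M$ uses up at most one factor $z-1$, and by (P3) the first step to the left uses none. We can therefore take $L-1$ steps to the right, and all $M\le L$ steps to the left, without creating a pole. Thus $\Psi^k_i$ is a polynomial for $0\le i\le n-k$, and in particular for $i\le i_1$.

Now define
\[
F_i=\sum_{k=1}^{t_1}c_k\Psi^k_i-\chi_{i>i_1}\,\Delta T_{i_1+1}\cdots T_i,\qquad 0\le i\le n.
\]
These vectors satisfy \eqref{eq:recursion} and \eqref{eq:formula}. By (P2) they are $\Ordo(z^{L-1})$ at infinity and have no finite pole except possibly $z=1$. By the uniqueness in Lemma~\ref{lem:recursion}, it remains to exclude this pole.

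Suppose that $i$ is the smallest index for which $F_i$ has a pole. Then $i>i_1$, and \eqref{eq:recursion} gives $F_i=EP_i/(z-1)$ with a polynomial row vector $E$. The residue is $E(1)\one v_i$ by (P1), so $E(1)\one\ne0$. Moreover,
\[
F_n\one=\frac{E\,P_{i-1,n}\one}{(z-1)^{n-i+1}},
\]
and the numerator equals $E(1)\one$ at $z=1$. So $F_n\one$ has a pole at $1$. But \eqref{eq:c}, divided by $(z-1)^{t_1}$, says exactly that it has none.
\end{proof}

\section{Convergence of the marked particle process}\label{sec:process}

The passage from kernels to processes is standard; compare \cite[Section 2]{JN06} and \cite[Section 3]{BB26}.

\begin{proof}[Proof of Theorem~\ref{thm:process}, given Theorem~\ref{thm:kernel}]
Let $\varphi$ vanish above level $t_0$. Both processes have $k_0=t_0(t_0+1)/2$ points on the first $t_0$ levels. Expanding the product gives, for large $N$,
\[
\EE\prod_{\omega\in\Xi_N}(1-\varphi(\omega))
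=\sum_{k=0}^{k_0}\frac{(-1)^k}{k!}\int_{\Lambda_{\{0,1\}}^k}\det[K_N(\omega_a,\omega_c)]_{a,c=1}^k\prod_{a=1}^k\varphi_N(\omega_a)\dd\omega_a,
\]
where $\mathrm d\omega$ is Lebesgue measure in $\mu$ times counting measure in $t$ and $j$, and
\[
\varphi_N(t,\mu,j)=\varphi\Big(t,\frac{2\lfloor N\tau+\sqrt N\mu\rfloor+j-2N\tau}{2\sigma\sqrt N},j\Big)\longrightarrow\varphi(t,\sigma^{-1}\mu,j).
\]
Indeed, the gauge cancels in the determinant, and under \eqref{eq:scaling} each vertex corresponds to a $\mu$-interval of length $N^{-1/2}$.

The integrands are supported in a fixed compact set. By Theorem~\ref{thm:kernel} they are uniformly bounded and converge almost everywhere; the diagonal entries are covered by the case $t_1\le t_2$. Apply bounded convergence and replace $\mu_a$ by $\sigma\mu_a$. We obtain the same expansion with $\varphi$ and the kernel $\nu(t_2,j_2)\KGUE$, and this equals $\EE\prod_{\omega\in\Xi}(1-\varphi(\omega))$.
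\end{proof}

\section{Asymptotics of the correlation kernel}\label{sec:asymptotics}

Throughout this section,
\[
\varepsilon=\frac1{\sigma\sqrt N},\qquad z=\e^{\varepsilon\zeta},\qquad Z=\frac{z-1}{\varepsilon},\qquad
\widehat W_{k,t}(\zeta)=\e^{-N\tau\varepsilon\zeta}\,W_{k,t}(\e^{\varepsilon\zeta}).
\]
Note that $Z\to\zeta$ locally uniformly as $N\to\infty$.

\subsection{Descents in a sequence of coin tosses}

Let $X_r\in\{0,1\}$, $r\in\ZZ$, be independent, with $\PP(X_r=1)=p_r$. A \emph{descent} is a $1$ followed by a $0$. The entry $(j,j')$ of $R_r$ is $\PP(X_r=j')$, multiplied by $z$ if $(j,j')$ is a descent. Hence, with $M=L-k+1$ and $i=n-t$,
\begin{equation}\label{eq:descents}
\big(W_{k,t}(z)\big)_j=\EE\big[z^S\chi_{X_{2i}=j}\big],\qquad S=\sum_{r=2M+1}^{2i}X_{r-1}(1-X_r).
\end{equation}
In terms of $Y_r=X_r-p_r$,
\[
X_{r-1}(1-X_r)=p_{r-1}q_r+q_rY_{r-1}-p_{r-1}Y_r-Y_{r-1}Y_r.
\]
The variables $Y_r$ and $Y_rY_{r+1}$, $r\in\ZZ$, are centered and pairwise uncorrelated. Except at the two ends of the sum, the coefficient of $Y_r$ in $S$ is $q_{r+1}-p_{r-1}$. For fixed $k$ and $t$ the sum has $2\ell N+\Ordo(1)$ terms, so \eqref{eq:constants} gives
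\begin{equation}\label{eq:moments}
\EE S=N\tau+\Ordo(1),\qquad \Var S=N\sigma^2+\Ordo(1).
\end{equation}

\begin{lemma}\label{lem:clt}
Fix $k\ge1$ and $t\ge0$, and note that $v_{n-t}$ does not depend on $N$.
\begin{itemize}
\item[(a)] As $N\to\infty$, $\widehat W_{k,t}(\zeta)\to\e^{\zeta^2/2}\,v_{n-t}$ locally uniformly in $\zeta\in\CC$.
\item[(b)] There are $C,c>0$ such that $\|\widehat W_{k,t}(1+\ii\eta)\|\le C\e^{-c\eta^2}$ for all large $N$ and all $\eta\in[-\pi/\varepsilon,\pi/\varepsilon]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal V$ be the set of complex row vectors $x$ with $x\one=1$ and $\|x\|\le2$. By (P1), $xP_m(\e^h)=v_m+\Ordo(h)$ as $h\to0$, uniformly in $m$ and $x\in\mathcal V$. Hence there is $\delta>0$ such that, for $|h|\le\delta$, all $m$ and all $x\in\mathcal V$,
\[
xP_m(\e^h)=\lambda x',\qquad\text{with}\quad |\lambda-1|\le\tfrac12,\quad x'\in\mathcal V,\quad x'=v_m+\Ordo(h).
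\]
Iterate this from $x=v_M$, and let $H(h)$ be the sum of the principal logarithms of the factors $\lambda$. Then $H$ is analytic and $\Ordo(N)$ on $|h|<\delta$, it vanishes at $0$, and
\[
W_{k,t}(\e^h)=\e^{H(h)}\big(v_{n-t}+\Ordo(h)\big),\qquad \e^{H(h)}=W_{k,t}(\e^h)\one=\EE\,\e^{hS}.
\]
By Cauchy's estimates, $H(h)=h\,\EE S+\frac12h^2\Var S+\Ordo(N|h|^3)$ for $|h|\le\delta/2$. Put $h=\varepsilon\zeta$ and use \eqref{eq:moments}.

(b) By \eqref{eq:P}, all entries of $P_m$ are nonzero polynomials with nonnegative coefficients, and the diagonal entries have two consecutive positive coefficients. So every entry $Q$ of $P_mP_{m+1}$ has nonnegative coefficients, two consecutive ones being positive. Apply the identity $|a+b\e^{\ii\vartheta}|^2=(a+b)^2-4ab\sin^2(\vartheta/2)$ to these two terms and the triangle inequality to the others. This gives $c_0>0$, independent of $m$ by periodicity, with
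\[
|Q(\rho\e^{\ii\vartheta})|\le\e^{-c_0\vartheta^2}Q(\rho),\qquad 1\le\rho\le2,\quad|\vartheta|\le\pi.
\]
Group the $i-M$ factors of $W_{k,t}$ in pairs, bounding a leftover factor by the triangle inequality. With $\rho=\e^\varepsilon$ and $\vartheta=\varepsilon\eta$ we get
\[
\|\widehat W_{k,t}(1+\ii\eta)\|\le\exp\big(-c_0\varepsilon^2\lfloor(i-M)/2\rfloor\,\eta^2\big)\,\|\widehat W_{k,t}(1)\|.
\]
Here $\varepsilon^2\lfloor(i-M)/2\rfloor\to\ell/(2\sigma^2)>0$, and the last factor is bounded by (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

We first write $\KGUE$ in the shape of \eqref{eq:formula}. Define $h_r$ for $r\ge0$ and $\psi_r$ for $r\in\ZZ$ by
\[
\e^{\mu\zeta-\zeta^2/2}=\sum_{r\ge0}h_r(\mu)\zeta^r,\qquad
\psi_r(\mu)=\frac1{2\pi\ii}\int_{\re\zeta=1}\zeta^r\e^{\zeta^2/2-\mu\zeta}\dd\zeta.
\]
If $\mu_1>\mu_2$, move the line in \eqref{eq:KGUE} to $\re z_2=1$, picking up the residue at $z_2=z_1$. Then expand $(z_2-z_1)^{-1}=\sum_{k\ge1}z_1^{k-1}z_2^{-k}$. This gives
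\begin{equation}\label{eq:hermite}
\KGUE(t_1,\mu_1;t_2,\mu_2)=\sum_{k=1}^{t_1}h_{t_1-k}(\mu_1)\psi_{t_2-k}(\mu_2)
-\chi_{t_1>t_2}\,\chi_{\mu_1>\mu_2}\frac{(\mu_1-\mu_2)^{t_1-t_2-1}}{(t_1-t_2-1)!}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Fix $t_1,t_2,j_1,j_2$ and let $\mu_1,\mu_2$ range over a bounded set. Put
\[
x_a=\varepsilon(y_a-N\tau)=\sigma^{-1}\mu_a+\Ordo(\varepsilon),\qquad \hat c_k=\varepsilon^{t_1-k}c_k,\qquad d=t_1-t_2.
\]
By Lemma~\ref{lem:recursion}, $\sigma K_N(\omega_1,\omega_2)$ is $\varepsilon^{d-1}$ times the coefficient of $z^{y_2}$ in entry $j_2$ of \eqref{eq:formula}. We extract the coefficient by integrating term by term over the circle $|z|=\e^\varepsilon$:
\begin{equation}\label{eq:three}
\sigma K_N(\omega_1,\omega_2)=\sum_{k=1}^{t_1}\hat c_kI_k-\chi_{d>0}\,J,
\end{equation}
where
\[
I_k=\frac1{2\pi\ii}\int_{1-\ii\pi/\varepsilon}^{1+\ii\pi/\varepsilon}Z^{t_2-k}\big(\widehat W_{k,t_2}(\zeta)\big)_{j_2}\e^{-x_2\zeta}\dd\zeta,\qquad
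J=\frac{\varepsilon^{d-1}}{2\pi\ii}\oint\frac{z^{y_1-y_2}\big(P_{i_1,i_2}(z)\big)_{j_1j_2}}{(z-1)^d}\frac{\dd z}z.
\]
By periodicity, $P_{i_1,i_2}$ and $P_{i_1,n}$ do not depend on $N$.

\emph{The coefficients $\hat c_k$.} Multiplied by $\e^{-N\tau\varepsilon\zeta}$, condition \eqref{eq:c} becomes
\[
\sum_{k=1}^{t_1}\hat c_k\,Z^{t_1-k}\,\widehat W_{k,0}(\zeta)\one\equiv\e^{x_1\zeta}\,\mathbf e_{j_1}P_{i_1,n}(\e^{\varepsilon\zeta})\one\pmod{\zeta^{t_1}}.
\]
Comparing Taylor coefficients at $\zeta=0$ gives a triangular system with unit diagonal. By Lemma~\ref{lem:clt}(a) and (P1), its matrix and right-hand side converge to those of
\[
\sum_{k=1}^{t_1}\hat c_k\,\zeta^{t_1-k}\e^{\zeta^2/2}\equiv\e^{\sigma^{-1}\mu_1\zeta}\pmod{\zeta^{t_1}}.
\]
Hence $\hat c_k\to h_{t_1-k}(\sigma^{-1}\mu_1)$, uniformly in $\mu_1$.

\emph{The integrals $I_k$.} For $\re\zeta=1$ and large $N$ we have $1\le|Z|\le2|\zeta|$. By Lemma~\ref{lem:clt}(b), the integrand at $\zeta=1+\ii\eta$ is therefore $\Ordo(|\zeta|^{t_2}\e^{-c\eta^2})$, uniformly in $N$ and $\mu_2$. So $I_k$ is uniformly bounded. By Lemma~\ref{lem:clt}(a) and dominated convergence,
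\[
I_k\to\nu(t_2,j_2)\,\psi_{t_2-k}(\sigma^{-1}\mu_2).
\]

\emph{The term $J$.} Let $d>0$ and write $(P_{i_1,i_2}(z))_{j_1j_2}=\sum_{a=0}^dQ_az^a$. By (P1), $\sum_aQ_a=\nu(t_2,j_2)$. Since $(z-1)^{-d}=\sum_{r\ge d}\binom{r-1}{d-1}z^{-r}$ for $|z|>1$,
\[
J=\varepsilon^{d-1}\sum_{a=0}^dQ_a\,\chi_{y_1-y_2+a\ge d}\binom{y_1-y_2+a-1}{d-1}.
\]
As $\varepsilon(y_1-y_2)=\sigma^{-1}(\mu_1-\mu_2)+\Ordo(\varepsilon)$, this is uniformly bounded, and for $\mu_1\ne\mu_2$
\[
J\to\nu(t_2,j_2)\,\chi_{\mu_1>\mu_2}\frac{(\sigma^{-1}\mu_1-\sigma^{-1}\mu_2)^{d-1}}{(d-1)!}.
\]

Inserting these bounds and limits in \eqref{eq:three} and comparing with \eqref{eq:hermite} proves the theorem.
\end{proof}

\section{The constants \texorpdfstring{$\tau$ and $\sigma^2$}{tau and sigma squared}}\label{sec:parameters}

We finish by justifying Remark~\ref{rem:sigma}. The transfer matrix of \cite{BB26} is $\Phi=A_1B_1^{-1}\cdots A_\ell B_\ell^{-1}$. Let $w(z)$ be its eigenvalue with a pole at $z=1$. The action function of \cite{BB26} is
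\[
G(z)=\log\big((z-1)^\ell w(z)\big)-\tau\log z.
\]
There the turning point is characterized by $G'$ having a simple zero at $1$ \cite[Definition 4.1]{BB26}, and $\sigma^2$ is defined as $G''(1)$ \cite[Section 5]{BB26}.

\begin{proposition}\label{prop:constants}
The constants \eqref{eq:constants} satisfy $G'(1)=0$ and $G''(1)=\sigma^2$. Moreover, with $a_m=\alpha_m/\beta_{m-1}$, $b_m=\beta_m/\alpha_m$ and
\[
\tau_m=\frac{1+a_m+a_mb_m+a_mb_ma_{m+1}}{(1+a_m)(1+b_m)(1+a_{m+1})},
\]
we have
\begin{equation}\label{eq:corrected}
\tau=\sum_{m=1}^\ell\tau_m,\qquad
\sigma^2=\sum_{m=1}^\ell\tau_m(1-\tau_m)-2\sum_{m=1}^\ell p_{2m-1}q_{2m}\,p_{2m}q_{2m+1}.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $P_{0,\ell}(1)=\one v_0$ has eigenvalues $1$ and $0$. Let $\lambda(z)$ be the eigenvalue of $P_{0,\ell}(z)$ with $\lambda(1)=1$. By \eqref{eq:conjugation}, $(z-1)^\ell w=\kappa_1\cdots\kappa_\ell\,\lambda$. For $k=1$ and $t=0$, formula \eqref{eq:descents} gives $\EE z^S=v_0P_{0,\ell}(z)^N\one$. Hence $N^{-1}\log\EE\,\e^{hS}\to\log\lambda(\e^h)$ uniformly in a complex neighborhood of $h=0$. The derivatives at $0$ then converge as well, and \eqref{eq:moments} yields $G(\e^h)=G(1)+\frac12\sigma^2h^2+\Ordo(h^3)$. This proves the first claim.

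Let $S_m$ be the number of descents in $X_{2m-2},X_{2m-1},X_{2m}$. It takes the values $0$ and $1$, and its mean is $p_{2m-2}q_{2m-1}+p_{2m-1}q_{2m}=\tau_m$. The variables $S_m$ and $S_{m'}$ are independent if $|m-m'|\ge2$. Since two consecutive descents are impossible, the covariance of $S_m$ and $S_{m+1}$ is $-p_{2m-1}q_{2m}\,p_{2m}q_{2m+1}$. Now \eqref{eq:corrected} follows from $S=S_{L+1}+\dots+S_n$ and \eqref{eq:moments}.
\end{proof}

The formula for $\tau$ in \eqref{eq:corrected} is that of \cite[Proposition 5.1]{BB26}. The formula for $\sigma^2$ given there is the first sum alone.

\begin{example}
Take $t_1=t_2=1$ in Proposition~\ref{prop:formula}, so that $c_1=1$. By \eqref{eq:descents}, the height $u_1^1$ is distributed as $2S+X_{2n-2}$, which is the number of changes of value in the sequence $0,X_n,X_{n+1},\dots,X_{2n-2}$. For uniform weights this is the binomial law with parameters $n-1$ and $\frac12$. Its variance is $(2\ell N-1)/4$, so Theorem~\ref{thm:process} can hold only with $\sigma^2=\ell/8$. This agrees with \eqref{eq:corrected}, whose first sum alone is $\ell/4$.

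For the two-periodic Aztec diamond, $\ell=2$ and $\alpha_1^{-1}=\beta_1^{-1}=\alpha_2=\beta_2=a$, we get $\tau=1$ and $\sigma^2=(a+a^{-1})^{-2}$.
\end{example}

\end{document}
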